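\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Localizing the Rainbow Arborescence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rainbow Arborescence Conjecture, a relative of the Ryser--Brualdi--Stein conjecture, states that from any $n-1$ spanning arborescences on $n$ vertices one can select one arc each so as to form a spanning arborescence. We prove that the problem splits into independent subproblems. Call a proper subfamily $J$ \emph{tight} if its union has at least $n-|J|$ strong components, and merge intersecting tight subfamilies into \emph{clusters}. We show that a rainbow spanning arborescence exists if and only if, for each cluster separately, some rainbow arborescence contains the roots of that cluster. In particular, the conjecture holds whenever no cluster has more than two roots, whatever the shapes and multiplicities of the arborescences and the total number of roots.

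The proof combines a fixed point argument for shortest-path trees with a dimension count. It also gives a Hall-type theorem for rainbow arborescences with a prescribed root in arbitrary digraphs, the conjecture for families whose members other than paths share a root, and a short proof of the known case of cycles. The full conjecture remains open.
\medskip

\noindent\textbf{Keywords:} Fixed point theorems, Hall's theorem, Rainbow arborescences, Transversals
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Ryser--Brualdi--Stein conjecture predicts a partial transversal of size $k-1$ in every Latin square of order $k$; Montgomery~\cite{Mon} proved this for large $k$. Aharoni, Kotlar, and Ziv~\cite{AKZ} proposed the corresponding statement for $k$ common independent sets of size $k$ in two matroids. In both problems the loss of one element is necessary. For arborescences, Yokoi conjectured that nothing is lost.

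An \emph{arborescence} is an oriented tree in which every vertex is reachable from one vertex, its \emph{root}. Throughout, $V$ is a set of $n\ge2$ vertices, $m=n-1$, and $G$ is the disjoint union of arc sets $A_1,\dots,A_m$ on $V$. Parallel arcs are allowed and loops are not. The arcs of $A_i$ have \emph{color} $i$, and an arc set is \emph{rainbow} if it has at most one arc of each color.

\begin{conj}[Yokoi; see \cite{BKYY}]\label{conj:main}
If $A_1,\dots,A_m$ are spanning arborescences, then $G$ has a rainbow spanning arborescence.
\end{conj}

B\'erczi, Kir\'aly, Yamaguchi, and Yokoi~\cite{BKYY} verified the conjecture when each $A_i$ is a path or a star, when at most two vertices are roots of more than one $A_i$, when $n\le 8$, and when the underlying graph has at most one cycle. The case of a cycle is their main theorem, and it takes a long structural analysis. They also showed that the problem becomes NP-complete if the root is prescribed.

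Each of these cases restricts the shapes, the number of roots, or the host graph, and each has its own proof. We develop a single method that needs no restriction of these kinds. It identifies which sets of colors can obstruct each other, and shows that all other interactions are harmless.

\subsection{Our results}
\label{sec:our}

For $J\subseteq[m]$, let $G_J$ be the digraph on $V$ with arc set $\bigcup_{i\in J}A_i$. A nonempty set $J\subsetneq[m]$ is \emph{tight} if $G_J$ has at least $n-|J|$ strong components. Equivalently, spanning trees of the strong components of $G_J$ have at most $|J|$ edges in total, so $G_J$ is close to acyclic relative to its number of colors. The \emph{clusters} are the classes of the finest partition of $[m]$ in which every tight set lies within one class. The \emph{roots of a cluster} $K$ are the vertices that are the root of some $A_i$ with $i\in K$.

Our main result, proved in Section~\ref{sec:local}, is the following.

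\begin{thm}[Localization]\label{thm:local}
Let $A_1,\dots,A_m$ be spanning arborescences. Then $G$ has a rainbow spanning arborescence if and only if, for each cluster $K$, some rainbow arborescence of $G$ contains the roots of $K$.
\end{thm}

The arborescences for the individual clusters need not be spanning, and no compatibility between them is required. They may have different roots, and each may use all $m$ colors. This should be compared with \cite[Lemma~4.2]{BKYY}, which asks for a single rainbow arborescence through all repeated roots. In Section~\ref{sec:special} we settle the conjecture for the following class.

\begin{thm}\label{thm:cases}
Conjecture~\ref{conj:main} holds if every cluster $K$ satisfies one of the following:
\begin{enumerate}[label={\rm(\roman*)}]\itemsep0em
\item $K$ has at most two roots;
\item the arborescences $A_i$ $(i\in K)$ that are not directed paths all have the same root.
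\end{enumerate}
\end{thm}

For example, the conjecture holds if any two arborescences with different roots have a strongly connected union. It also holds for any mixture of Hamiltonian paths with arbitrary arborescences that share a root.

Call the family \emph{reducible} if there is a nonempty set $U\subsetneq V$ such that at least $|U|-1$ of the arborescences, not all with the same root, have no arc entering $U$. These arborescences induce spanning arborescences on $U$, so they contain a smaller instance of the conjecture.

\begin{cor}\label{cor:irred}
Conjecture~\ref{conj:main} holds for every family that is not reducible.
\end{cor}

The method also applies to colors that are not arborescences, and to prescribed roots. Let $s_J(z)$ be the number of strong components of $G_J$ that are not reachable from $z$ in $G_J$.

\begin{thm}[Hall-type theorem]\label{thm:hall}
Let $A_1,\dots,A_m$ be arbitrary arc sets and let $z\in V$. If $s_J(z)\le m-|J|$ for every nonempty $J\subseteq[m]$, then $G$ has a rainbow spanning arborescence rooted at $z$. In particular, it suffices that $z$ reaches at least $|J|$ other vertices in $G_J$ for every $J$.
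\end{thm}

All of these results come from Theorem~\ref{thm:moving}, in which the root is allowed to move along a tree. It is stated in Section~\ref{sec:roots}, and its proof is deferred to Section~\ref{sec:proof}. As a further application, Section~\ref{sec:cycle} gives a short proof of the cycle theorem of \cite{BKYY}. We do not prove Conjecture~\ref{conj:main} in full: clusters with three or more roots are not handled in general.

\subsection{Related work and motivation}
\label{sec:related}

\paragraph{Topological Hall theorems.}
The use of fixed point theorems to find rainbow structures goes back to Aharoni and Haxell~\cite{AH}, and was applied to matroid intersection by Aharoni and Berger~\cite{AB}. Cho, Lee, and Meunier~\cite{CLM} recently used a Sperner-type lemma to obtain a colorful theorem for topes of oriented matroids. Our argument belongs to this tradition. We give each color a length and raise the lengths of the colors that shortest-path trees overuse. The main step is a dimension count showing that this cannot drive any length to infinity.

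\paragraph{Matroid intersection.}
Kotlar and Ziv~\cite{KZ} proved that $2k-1$ common independent sets of size $k$ in two matroids have a rainbow common independent set of size $k$. This bound is sharp for bipartite matchings, so a result with $k$ colors must use properties specific to arborescences. In our case these are the properties of distance potentials.

\paragraph{Ideas taken from earlier work.}
Section~\ref{sec:special} uses two elementary procedures from \cite{BKYY}: growing two sets until they meet, and letting paths delete their last remaining vertices in turn.

\section{Fixed and moving roots}
\label{sec:roots}

In this section the $A_i$ are arbitrary arc sets. Let $z\in V$ and let $B$ be a rainbow arc set. The pair $(z,B)$ is \emph{safe} for a nonempty set $J\subseteq[m]$ if
\[
s_J(z)\le m-|J|\qquad\text{or}\qquad\text{every vertex is reachable from $z$ in $G_J\cup B$.}
\]
An arc \emph{joins} two vertices if they are its ends, in either order.

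A \emph{guide} is a finite tree $T$ in which every node $p$ is labeled by a vertex $z_p\in V$ and a rainbow arc set $B_p$, such that each edge $pq$ is of one of two types:
\begin{itemize}\itemsep0em
\item \emph{stationary}: $z_p=z_q$;
\item \emph{moving}: $B_p=B_q$, and some arc of $G$ joins $z_p$ and $z_q$.
\end{itemize}
Each color $i$ is assigned a node of $T$, its \emph{anchor}. We write $T_J$ for the smallest subtree containing the anchors of the colors in $J$. Nodes outside $T_{[m]}$ play no role and are always discarded.

\begin{thm}\label{thm:moving}
Suppose that there is a guide with anchors satisfying the following conditions.
\begin{enumerate}[label={\rm(\Alph*)}]\itemsep0em
\item\label{A} For every nonempty $J\subseteq[m]$ and every node $p$ of $T_J$, the pair $(z_p,B_p)$ is safe for $J$.
\item\label{B} For every nonempty $J\subsetneq[m]$ and every edge $pq$ of $T_J$, either an arc of $G_J$ joins $z_p$ and $z_q$, or both $s_J(z_p)$ and $s_J(z_q)$ are less than $m-|J|$.
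\end{enumerate}
Then $G$ has a rainbow spanning arborescence rooted at $z_p$ for some node $p$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Apply Theorem~\ref{thm:moving} to the guide with one node, labeled $(z,\emptyset)$. For the last assertion, if $z$ reaches at least $|J|$ other vertices, then at most $m-|J|$ vertices are unreachable.
\end{proof}

\begin{rem}
The bound in Theorem~\ref{thm:hall} cannot be raised by one. Let $0<a<m$. Orient a path $v_0v_1\dots v_m$ away from $v_0$ in $a$ colors, and away from $v_m$ in the others. The only possible root of a rainbow spanning arborescence is $v_{m-a}$, but $z=v_{m-a+1}$ satisfies $s_J(z)\le m-|J|+1$ for all nonempty $J$.
\end{rem}

\section{Localization}
\label{sec:local}

In this section and the next, all $A_i$ are spanning arborescences. A cluster $K$ is \emph{solvable} if there is a pair $(z_K,B_K)$ that is safe for every nonempty $J\subseteq K$ and such that $z_K$ reaches every vertex in $G$.

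\begin{lem}\label{lem:solvable}
If every cluster is solvable, then $G$ has a rainbow spanning arborescence.
\end{lem}

\begin{proof}
The vertices that reach every vertex in $G$ form a strong component $C$, which contains every $z_K$. Take a spanning tree of the underlying graph of $G[C]$ and label each of its nodes $v$ by $(v,\emptyset)$. For every cluster $K$, attach to $z_K$ a new leaf labeled $(z_K,B_K)$, and make it the anchor of all colors in $K$. This defines a guide.

If $J$ lies within a cluster, then $T_J$ is a single node, whose label is safe for $J$. If $J=[m]$, then $s_J(z)=0$ for all $z\in C$, so \ref{A} holds. Any other nonempty $J$ is a proper subset meeting two clusters, and hence is not tight. Thus $G_J$ has at most $m-|J|$ strong components. Every vertex $z$ reaches its own component, so $s_J(z)<m-|J|$. This gives \ref{A} and \ref{B} for $J$, and Theorem~\ref{thm:moving} applies.
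\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Necessity is clear. Conversely, let $B_K$ be a rainbow arborescence containing the roots of $K$, and let $z_K$ be its root. For each $i\in K$, the vertex $z_K$ reaches the root of $A_i$ in $B_K$, and hence reaches every vertex in $A_i\cup B_K$. Thus every cluster is solvable.
\end{proof}

\section{Special cases}
\label{sec:special}

By Lemma~\ref{lem:solvable}, Theorem~\ref{thm:cases} follows from Lemmas~\ref{lem:two} and~\ref{lem:paths} below.

\subsection{Clusters with at most two roots}

\begin{lem}\label{lem:two}
A cluster with at most two roots is solvable.
\end{lem}

\begin{proof}
We use the procedure from the proof of \cite[Theorem~4.5]{BKYY}. Let the roots be $x_1$ and $x_2$, possibly equal. Start with $R_1=\{x_1\}$, $R_2=\{x_2\}$, and $B=\emptyset$. We maintain that $B$ is rainbow, that $|R_1|+|R_2|=|B|+2$, and that every vertex of $R_j$ reaches $x_j$ in $B$.

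While $R_1$ and $R_2$ are disjoint, we have $|B|\le n-2$, so some color in $[m]$ is unused. Its root lies outside some $R_j$, so it has an arc entering $R_j$. Add this arc to $B$ and its tail to $R_j$. Eventually there is a vertex $z\in R_1\cap R_2$. It reaches both roots in $B$, so $(z,B)$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irred}]
Suppose that $G$ has no rainbow spanning arborescence. By Lemmas~\ref{lem:solvable} and~\ref{lem:two}, some cluster has more than one root. Hence some tight set $J$ contains colors with different roots. Let $U$ be the set of vertices that reach every vertex in $G_J$. It is a strong component of $G_J$, and no arc of $G_J$ enters it. The number of strong components of $G_J$ is at least $n-|J|\ge2$ and at most $n-|U|+1$. Thus $U\ne V$ and $|J|\ge|U|-1$, so the family is reducible.
\end{proof}

\subsection{Paths together with a common root}

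\begin{lem}\label{lem:paths}
A cluster $K$ is solvable if its members that are not directed paths all have the same root.
\end{lem}

\begin{proof}
Let $P\subseteq K$ be the set of colors that are directed paths. Let $t$ be the common root of the other members, or any root of $K$ if $P=K$. Start with $R=\{t\}$ and $B=\emptyset$. As long as some unused color of $P$ has an arc entering $R$, add this arc to $B$ and its tail to $R$. At the end, let $P_1$ and $P_2$ be the sets of used and unused colors of $P$. Every vertex of $R$ reaches $t$ in $B$, and $|R|=|P_1|+1$.

No path of $P_2$ enters $R$, so $R$ is an initial segment of each of them. Since $|V\setminus R|=m-|P_1|\ge|P_2|$, we can choose distinct vertices $v_i\notin R$ for $i\in P_2$. Next, as in the proof of \cite[Theorem~4.3]{BKYY}, let each $i\in P_1$ in turn delete the remaining vertex $v_i$ of $R$ that comes last on $A_i$. One vertex $z\in R$ survives. The vertices $v_i$ $(i\in P)$ are distinct, and $v_i$ comes after $z$ on $A_i$.

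If $J\subseteq P$, then $z$ reaches at least $|J|$ other vertices in $G_J$, so $s_J(z)\le m-|J|$. If $J\subseteq K$ contains a color outside $P$, then $z$ reaches every vertex in $G_J\cup B$ through $t$. Finally, $z$ reaches every vertex in $G$ because $t$ does.
\end{proof}

\subsection{Underlying graph is a cycle}
\label{sec:cycle}

Theorem~\ref{thm:moving} can also handle a cluster with many roots, by giving its colors different anchors. We illustrate this with a new proof of the main theorem of \cite{BKYY}.

\begin{thm}[{\cite[Theorem~4.9]{BKYY}}]\label{thm:cycle}
Conjecture~\ref{conj:main} holds when the underlying simple graph is a cycle.
\end{thm}

\begin{proof}
Identify $V$ with $\mathbb Z/n\mathbb Z$ in cyclic order. A \emph{placement} of color $i$ is a pair of integers $(a,\rho)$ with $a\le\rho\le a+n-1$ such that, modulo $n$, the underlying path of $A_i$ is $a,a+1,\dots,a+n-1$ and its root is $\rho$. It is unique up to adding a multiple of $(n,n)$. The \emph{width} of a system of placements $(a_i,\rho_i)_{i\in J}$ is
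\[
(\max_i a_i-\min_i a_i)+(\max_i\rho_i-\min_i\rho_i).
\]
Call $J$ \emph{compact} if it has a system of width at most $|J|$. In such a system, the vector $\delta(i,j)$ from the placement of $i$ to that of $j$ has $1$-norm less than $n$. As $(n,n)$ has norm $2n$, this vector depends neither on the system nor on $J$. In particular, the system is unique up to translation by a multiple of $(n,n)$.

\begin{cl}\label{cl:place}
All colors can be placed simultaneously so that every compact set $J$ has width at most $|J|$.
\end{cl}

\begin{proof}
Consider closed walks $i_1,\dots,i_k,i_{k+1}=i_1$ in which $i_h$ and $i_{h+1}$ lie in a compact set $J_h$ for each $h$. The sum of $\delta$ along such a walk is a multiple of $(n,n)$. It suffices to show that the sum is always zero, since the placements can then be propagated consistently along $\delta$.

Take a shortest walk with nonzero sum. Suppose that a color $c$ belongs to $J_h$ for three indices $h$. Replacing each of these three steps by $i_h,c,i_{h+1}$ preserves the sum. The new walk splits at $c$ into three closed walks of length less than $k$, one of which has nonzero sum. This is impossible, so every color belongs to at most two of the $J_h$. The norm of the sum is therefore at most $\sum_h|J_h|\le2m<2n$, a contradiction.
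\end{proof}

Fix placements as in Claim~\ref{cl:place}. Let $T$ be the path on the integers from $\min_i\rho_i$ to $\max_i\rho_i$. Label $p$ by $(p\bmod n,\emptyset)$, and anchor color $i$ at $\rho_i$.

To check \ref{A}, suppose that $s_J(z)\ge n-|J|$. We show that $z$ labels no node of $T_J$. The vertices unreachable from $z$ in $G_J$ form a nonempty proper interval $Y$ of the cycle, which we represent by $|Y|$ consecutive integers. No arc of $G_J$ enters $Y$, so each $A_i$ with $i\in J$ has its root in $Y$ and uses every edge of the path $Y$. Place these colors so that their intervals $[a,a+n-1]$ contain the chosen integers. The first coordinates then differ by at most $n-|Y|$. Let $\Delta$ be the difference between the extreme second coordinates. The $\Delta+1$ vertices from one extreme root to the other lie in one strong component, so $s_J(z)\le|Y|-\Delta$. The width is thus at most
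\[
n-|Y|+\Delta\le n-s_J(z)\le|J|.
\]
Hence $J$ is compact, and its fixed placements are a translate of these. All nodes of $T_J$ are therefore labeled by vertices of $Y$, while $z\notin Y$.

To check \ref{B}, suppose that it fails for $J$ at the edge $\{p,p+1\}$. No color of $J$ uses the corresponding edge of the cycle, so all of them can be placed with $a=p+1$. The width of this system is the difference $\Delta$ between the extreme second coordinates. Now $G_J$ has at most $n-\Delta$ strong components, so the failure of \ref{B} gives $m-|J|\le n-\Delta-1$, that is, $\Delta\le|J|$. Thus $J$ is compact, and $T_J$ lies in a translate of $[p+1,p+n]$ by a multiple of $n$. No such translate contains both $p$ and $p+1$, a contradiction.

Theorem~\ref{thm:moving} now completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:moving}}
\label{sec:proof}

The proof has three steps. First, we associate with each vector of color lengths a set of spanning arborescences. These are essentially shortest-path trees, with a root determined by the shortest colors. Second, a fixed point argument gives either a rainbow arborescence, or lengths of very different magnitudes at which each long color has two usable arcs. Third, we show that in the latter case there are more independent equations than unknowns.

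By \ref{A} with $J=[m]$, every $z_p$ reaches every vertex in $G$. Suppose for contradiction that no rainbow spanning arborescence is rooted at any $z_p$.

\subsection{Lengths and admissible arborescences}

We regard $T$ as a topological space whose edges are unit segments. There is a continuous map $\psi$ from the simplex with vertex set $[m]$ to $T$ that sends the face spanned by $J$ into $T_J$, for every $J$. Indeed, send each vertex to its anchor and extend over the faces in order of dimension. The boundary of the face $J$ is already mapped into the contractible space $T_J$, so the extension exists.

Choose numbers $\theta_a\in(1,2)$, one for each arc $a$ of $G$, that are algebraically independent over $\mathbb Q$. Let $h_a\colon T\to[1/(2n),1]$ be affine on each edge, with $h_a(p)=1/(2n)$ if $a\in B_p$ and $h_a(p)=1$ otherwise. Note that $h_a$ is constant on moving edges.

Fix $L>1$. For $\ell\in[1,L]^m$, normalize the vector with entries $\max\{0,\,2\min_j\ell_j-\ell_i\}$ to have sum one, and let $x=x(\ell)\in T$ be its image under $\psi$. Then $x$ is continuous in $\ell$, and
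\begin{equation}\label{eq:hull}
x\in T_J\quad\text{whenever $J$ contains every $i$ with $\ell_i<2\min_j\ell_j$.}
\end{equation}
Give each arc $a\in A_i$ the positive length
\[
w(a)=\theta_a\min\{\ell_i,\;Lh_a(x)\},
\]
and let $d$ be the resulting directed distance in $G$.

We next define a potential $\pi\colon V\to\mathbb R$ satisfying
\begin{equation}\label{eq:feasible}
\pi(y')-\pi(y)\le w(a)\quad\text{for every arc $a$ from $y$ to $y'$},
\end{equation}
and $m$ sets of arcs, called \emph{slots}. An arc is \emph{active} if equality holds in \eqref{eq:feasible}. The active arcs form an acyclic digraph, since $\pi$ strictly increases along them.

\paragraph{Case 1: $x$ is not in the closed middle third of a moving edge.}
Let $p$ be a node nearest to $x$, and let $z=z_p$. The vertex $z$ does not depend on the choice of $p$. Put $\pi=d(z,\cdot)$. For each $y\ne z$, the active arcs entering $y$ form a slot.

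\paragraph{Case 2: $x$ is in the closed middle third of a moving edge $pq$.}
The order of $p$ and $q$ is fixed in advance for each edge. Let $u=z_p$ and $v=z_q$, and let $\tau\in[0,1]$ be the affine coordinate of $x$ in the middle third, with $\tau=0$ at the end nearer to $p$. Put
\[
t=(1-\tau)\,d(u,v)-\tau\,d(v,u),\qquad \pi(y)=\min\{d(u,y),\;t+d(v,y)\}.
\]
Then $\pi(u)=0$ and $\pi(v)=t$. A \emph{link} is an arc of minimum length among those joining $u$ and $v$. For each $y\notin\{u,v\}$, the active arcs entering $y$ form a slot. The last slot consists of the links and the active arcs entering $u$ or $v$.

\medskip
In both cases the slots are disjoint. They are also nonempty, since the last arc of a shortest path defining $\pi(y)$ is active. An arc set is \emph{admissible for $\ell$} if it consists of one arc from each slot.

\begin{cl}\label{cl:admissible}
Every admissible set is a spanning arborescence rooted at some $z_p$. Moreover, for each arc set $A$, the set of vectors $\ell$ for which $A$ is admissible is closed.
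\end{cl}

\begin{proof}
If all arcs of an admissible set are active, then it is acyclic and has $n-1$ arcs with distinct heads. So it is a spanning arborescence, rooted at $z$ in Case~1 and at $u$ or $v$ in Case~2. Otherwise it consists of a link and two disjoint arborescences, rooted at $u$ and $v$, that together cover $V$. This is again a spanning arborescence rooted at $u$ or $v$.

For the second assertion, let $A$ be admissible along a convergent sequence of vectors. We may assume that all terms fall under Case~1 with the same $z$, or all under Case~2 with the same edge. The functions $w$ and $d$ are continuous in $\ell$. In Case~2 the limit is in the same middle third, where active arcs remain active and links remain links. In Case~1 the limit is either in Case~1 with the same $z$, or at an end of a middle third. At $\tau=0$ we have $z=u$ and $\pi=d(u,\cdot)$. At $\tau=1$ we have $z=v$ and $\pi=d(v,\cdot)-d(v,u)$. So in the limit $A$ still consists of one active arc entering each vertex other than $z$, and it is admissible.
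\end{proof}

\subsection{The fixed point}

\begin{cl}\label{cl:fixed}
For every $L>1$ there is a vector $\ell\in[1,L]^m$ with $\min_i\ell_i=1$ and $\max_i\ell_i=L$ such that every color $i$ with $\ell_i>1$ has at least two arcs in the union of the slots.
\end{cl}

\begin{proof}
Let $\kappa=1+1/n$ and $\Sigma=\{b\in\mathbb R_{\ge0}^m:\sum_ib_i=m\}$. Let $P(\ell)\subseteq\Sigma$ be the convex hull of the vectors $(|A\cap A_i|)_{i\in[m]}$, over all sets $A$ admissible for $\ell$. For $b\in\Sigma$, let
\[
Q(b)=\{\ell\in[1,L]^m:\ \ell_i=L\text{ if }b_i>\kappa,\text{ and }\ell_i=1\text{ if }b_i<\kappa\}.
\]
The correspondence $(\ell,b)\mapsto Q(b)\times P(\ell)$ on $[1,L]^m\times\Sigma$ has nonempty convex values, and its graph is closed by Claim~\ref{cl:admissible}. Kakutani's theorem~\cite{Kak} states that such a correspondence on a compact convex set has a fixed point. So there are $\ell\in Q(b)$ and $b\in P(\ell)$.

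Suppose that $b_i\le\kappa$ for all $i$. Take any $j$ slots, and let $N$ be the set of colors occurring in them. Every admissible set has at least $j$ arcs with colors in $N$, so
\[
j\le\sum_{i\in N}b_i\le\kappa|N|<|N|+1.
\]
By Hall's theorem, we can choose arcs of distinct colors from all the slots. By Claim~\ref{cl:admissible}, this contradicts our assumption.

Hence some $b_i$ exceeds $\kappa$, and $\max_i\ell_i=L$. Some $b_i$ is at most $1$, so $\min_i\ell_i=1$. Finally, $\ell_i>1$ implies $b_i\ge\kappa>1$, so some admissible set has at least two arcs of color $i$.
\end{proof}

\subsection{The dimension count}

Take the vectors of Claim~\ref{cl:fixed} along a sequence $L\to\infty$. In Case~2, let $z$ be a vertex of $\{u,v\}$ with minimum potential, and subtract $\pi(z)$ from $\pi$. In both cases we then have
\begin{equation}\label{eq:range}
\pi(z)=0,\qquad 0\le\pi(y)\le d(z,y)\le2nL\quad(y\in V).
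\end{equation}
Passing to a subsequence, we may assume the following.
\begin{itemize}\itemsep0em
\item The point $x$ is always the same node, or always in the interior of the same edge.
\item The case, the vertex $z$, the slots, the active arcs, and the links do not change.
\item The limits $\ell/L\to\lambda$, $\pi/L\to\bar\pi$, and $x\to\bar x$ exist.
\end{itemize}
Let $J=\{i:\lambda_i=0\}$ and $k=m-|J|$. Since $\min_i\lambda_i=0$ and $\max_i\lambda_i=1$, the set $J$ is nonempty and $k\ge1$. For large $L$, every $i\notin J$ has $\ell_i\ge2$. Thus $x\in T_J$ by \eqref{eq:hull}, and Claim~\ref{cl:fixed} shows that
\begin{equation}\label{eq:many}
\text{the slots contain at least $2k$ arcs with colors outside $J$.}
\end{equation}

Set $\varepsilon=0$ if $x$ is a node, or if $x$ is in the interior of an edge $pq$ such that an arc of $G_J$ joins $z_p$ and $z_q$. Such an edge is necessarily moving. Otherwise set $\varepsilon=1$. The arcs of $G_J$ have length $o(L)$, so if $\varepsilon=0$, then any links also have length $o(L)$.

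\begin{cl}\label{cl:components}
$s_J(z)\le k-\varepsilon$.
\end{cl}

\begin{proof}
If $\varepsilon=1$, then the edge containing $x$ belongs to $T_J$, and the claim follows from \ref{B}.

Let $\varepsilon=0$. There is a node $p$ of $T_J$ with $z=z_p$ and $h_a(x)=h_a(p)$ for all $a$. If the claim fails, then by \ref{A} every vertex is reachable from $z$ in $G_J\cup B_p$. For large $L$, all arcs of this digraph have length at most $L/n$. By \eqref{eq:range}, we get $0\le\pi<L$. Hence all active arcs, and also all links, are shorter than $L$.

Take a color $i$ with $\ell_i=L$. Its arcs outside $B_p$ are longer than $L$, so they lie in no slot. As $B_p$ is rainbow, the slots contain at most one arc of color $i$. This contradicts Claim~\ref{cl:fixed}.
\end{proof}

By \eqref{eq:feasible}, the function $\bar\pi$ does not increase along arcs of $G_J$. It is therefore constant on each strong component of $G_J$. By \eqref{eq:range}, it vanishes on the components reachable from $z$. So $\bar\pi$ takes at most $s_J(z)$ nonzero values.

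Let $F$ be the subfield of $\mathbb R$ generated by the values of $\bar\pi$, the numbers $\lambda_i$ for $i\notin J$, and, if $\varepsilon=1$, at most one further number:
\begin{itemize}\itemsep0em
\item on a stationary edge, the coordinate of $\bar x$ on that edge;
\item on a moving edge in Case~2, the common limit of $w(a)/L$ over the links $a$.
\end{itemize}
One of the $\lambda_i$ equals $1$. By Claim~\ref{cl:components}, the transcendence degree of $F$ over $\mathbb Q$ is thus at most
\begin{equation}\label{eq:trdeg}
s_J(z)+(k-1)+\varepsilon\le2k-1.
\end{equation}

Now let $a$ be an arc in a slot, with color $i\notin J$. Then
\[
w(a)/L\longrightarrow\theta_a\gamma_a,\qquad\text{where }\gamma_a=\min\{\lambda_i,h_a(\bar x)\}>0.
\]
The value $h_a(\bar x)$ is rational unless $x$ is in the interior of a stationary edge, where it is an affine function of the coordinate of $\bar x$ with rational coefficients. Hence $\gamma_a\in F$. If $a$ is active, then $\theta_a\gamma_a$ is a difference of two values of $\bar\pi$. Otherwise $a$ is a link whose length is not $o(L)$, so $\varepsilon=1$ and $\theta_a\gamma_a$ is the further generator. In either case $\theta_a\in F$.

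By \eqref{eq:many}, the field $F$ contains $2k$ algebraically independent numbers. This contradicts \eqref{eq:trdeg} and proves Theorem~\ref{thm:moving}.\qed

\section{Conclusion}
\label{sec:conc}

We have shown that the existence of a rainbow spanning arborescence is decided within the individual clusters. A counterexample to Conjecture~\ref{conj:main} must therefore contain overlapping tight sets that connect at least three different roots. Two questions remain.

\begin{enumerate}\itemsep0em
\item The first unresolved case of the local problem has three roots. \emph{Given $n-1$ spanning arborescences on $n$ vertices, do any three vertices lie in a common rainbow arborescence?} By Theorem~\ref{thm:local}, a positive answer for $r$ vertices would prove the conjecture for all families with at most $r$ roots per cluster.
\item Our proof gives no efficient algorithm. \emph{Under the hypothesis of Theorem~\ref{thm:hall}, can a rainbow spanning arborescence rooted at $z$ be found in polynomial time?}
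\end{enumerate}

\end{document}
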